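\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{k_{\mathrm b}}
\newcommand{\ku}{k_{\mathrm u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the dichromate evaluations for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Goodall, Litjens, Regts and Vena proved that the trivariate Tutte polynomial of a signed graph counts its nowhere-zero flows, proper colorings and nowhere-zero tensions over any finite abelian group $G$. The hard case is that of tensions, for which two evaluation points are needed. We give a short, self-contained proof of all three enumerations. Its main step is that every tension of a connected signed graph is the difference of a vertex coloring, provided that negation of colors is replaced by a suitable reflection $x\mapsto u-x$ of $G$. The two evaluation points correspond to reflections with and without fixed points. The proof uses only a spanning tree and inclusion-exclusion.
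\end{abstract}

\section{Introduction}

A signed graph, in the sense of Harary~\cite{har53}, is a graph whose edges each carry a sign. Circuits and colorings of signed graphs were studied by Zaslavsky~\cite{zas82,zas82a}, flows by Bouchet~\cite{bouchet83}, and tensions by Chen and Wang~\cite{chen09}. For an ordinary graph, Tutte's dichromate~\cite{tutte54} counts nowhere-zero flows, proper colorings and nowhere-zero tensions. The third count follows at once from the second, since every tension is the difference of a coloring.

The main result of Goodall, Litjens, Regts and Vena~\cite{GLRV} is that a trivariate polynomial $T_\Sigma$ gives all three counts for a signed graph $\Sigma$ and a finite abelian group $G$. Most of the work lies in the tensions, which now need not be differences of colorings. We reprove the result in full by restoring the passage from colorings to tensions. A negative edge usually compares a color $x$ with its negative $-x$. If it is allowed to compare $x$ with $u-x$ instead, for a constant $u\in G$, then every tension of a connected signed graph does come from a coloring.

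\paragraph{Flows}
Beck and Zaslavsky~\cite{beck06} counted nowhere-zero flows over groups of odd order, and DeVos, Rollov\'a and \v{S}\'amal~\cite{devos19} found how the count depends on $G$ in general. The subset expansion is due to Goodall et al.~\cite{GLRV20,GLRV} and to Ren and Qian~\cite{RQ19}. We obtain it from the image of the boundary map, which is described in greater generality by Chen~\cite{chen25}. This part is included for completeness and is not new.

\paragraph{Tensions and colorings}
Colorings by a set with an involution are counted in~\cite[Theorem~6.5]{GLRV}, and we repeat that short inclusion-exclusion argument. What is new here is the proof for tensions.

The only earlier proof of the tension formula that we know is in~\cite{GLRV}. It first extends the defining equations from circuits to all positive closed walks, by a minimal counterexample argument (Proposition~7.5 there). It next shows that values on a connected basis extend uniquely to a tension (Lemma~7.8), either by five tables of cases or by the theory of circuit and bond spaces from~\cite{chen09}. Finally it verifies a five-case deletion-contraction recurrence and applies a Recipe Theorem (Theorems~7.10 and~4.3). Lemmas~\ref{lem:main} and~\ref{lem:fibers} below replace all of these steps.

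Several ideas behind the two lemmas have appeared before. The classification of tensions by cosets of $2G=\{2x:x\in G\}$ comes from~\cite{GLRV}. There the zero coset is also counted by means of colorings~\cite[Corollary~7.15]{GLRV}, extending the odd order case in~\cite{chen09}; we do this for every coset at once. The circuit formed by two negative edges and a positive spanning tree is used for flows in~\cite{RQ19}. Over the integers, our reflections amount to half-integer potentials, which occur in Chen's work on integral tensions~\cite{chen17}.

\paragraph{Summary of enumerative results}
Table~\ref{table:summary} lists the evaluations to be proved. They are Theorem~5.3, Corollary~6.6 and Theorem~7.10 of~\cite{GLRV}. No result from the literature is assumed in the proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Objects counted & Evaluation points of $T_\Sigma$ & \\
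\hline
nowhere-zero $G$-flows & $\big(0,1-|G|,1-\frac{|G|}{|2G|}\big)$ & Theorem~\ref{thm:flows}\\
\hline
proper $G$-colorings & $\big(1-|G|,0,1-\frac1{|2G|}\big)$ & Theorem~\ref{thm:colorings}\\
\hline
nowhere-zero $G$-tensions & $\big(1-|G|,0,1-\frac1{|2G|}\big)$ and $(1-|G|,0,1)$ & Theorem~\ref{thm:tensions}\\
\hline
\end{tabular}
\caption{The three enumerations. Prefactors are given in the theorems.}\label{table:summary}
\end{table}

\paragraph{Organization}
Section~\ref{sec:signed} fixes notation and a normal form for signed graphs. Sections~\ref{sec:flows}, \ref{sec:colorings} and~\ref{sec:tensions} treat flows, colorings and tensions in turn.

\section{Signed graphs and their Tutte polynomial}\label{sec:signed}

Throughout, $G$ is a finite additive abelian group. The equation $2x=u$ has $|G|/|2G|$ solutions in $G$ if $u\in 2G$, and none otherwise.

\subsection{Signed graphs}

Let $\Sigma=(\Gamma,\sigma)$, where $\Gamma=(V,E)$ is a finite graph, with loops and parallel edges allowed, and $\sigma:E\to\{\pm1\}$. The sign of a walk is the product of the signs of the edges it traverses. A cycle is \emph{balanced} if it is positive, and a signed graph is \emph{balanced} if all its cycles are. A \emph{circuit} is a balanced cycle or a \emph{handcuff}. The latter consists of two unbalanced cycles that either share exactly one vertex, or are disjoint and are joined by a path meeting them only at its ends. A \emph{circuit walk} is a closed walk on a circuit that uses each cycle edge once and each edge of the joining path twice. Circuit walks are positive.

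An \emph{orientation} assigns $\omega(v,e)\in\{\pm1\}$ to each half-edge so that
\begin{equation}\label{eq:orient}
\sigma(e)=-\omega(v,e)\,\omega(w,e)\qquad\text{for } e=vw.
\end{equation}
The two half-edges of a loop are regarded as distinct. A positive edge is directed from its end with $\omega=-1$ to its end with $\omega=+1$. We always take $\Sigma$ with an orientation.

\emph{Reversing} an edge negates $\omega$ on both its halves. \emph{Switching} by $\eta:V\to\{\pm1\}$ multiplies each $\omega(v,e)$ by $\eta(v)$ and each $\sigma(vw)$ by $\eta(v)\eta(w)$. It multiplies the sign of a walk from $v$ to $w$ by $\eta(v)\eta(w)$, and so preserves balance and circuits.

\begin{definition}
A connected signed graph with spanning tree $S$ is \emph{normalized} if all edges of $S$ are positive and $\omega=+1$ on both halves of each negative edge.
\end{definition}

Every connected signed graph can be normalized. Let $\eta(v)$ be the sign of the path in $S$ from a fixed root to $v$, switch by $\eta$, and then reverse negative edges as necessary. After this, the \emph{fundamental cycle} of an edge $e\notin S$, that is, the unique cycle in $S+e$, has sign $\sigma(e)$. In particular, a normalized signed graph is balanced if and only if it has no negative edge.

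\subsection{The trivariate Tutte polynomial}

For $A\subseteq E$, let $\kb(A)$ and $\ku(A)$ be the numbers of balanced and unbalanced components of the spanning subgraph $(V,A)$. Put $k(A)=\kb(A)+\ku(A)$ and $r=|V|-k(E)$.

\begin{definition}[\cite{GLRV}]
The \emph{trivariate Tutte polynomial} of $\Sigma$ is
\begin{equation}\label{eq:T}
T_\Sigma(X,Y,Z)=\sum_{A\subseteq E}(X-1)^{k(A)-k(E)}(Y-1)^{|A|-|V|+\kb(A)}(Z-1)^{\ku(A)}.
\end{equation}
\end{definition}

As usual $0^0=1$. It is immediate that $T_\Sigma$ is unchanged by switching and is multiplicative over components. The total exponent in the term of $A$ is congruent to $|A|+r$ modulo~$2$, so
\begin{equation}\label{eq:Tsub}
(-1)^rT_\Sigma(1-a,1-b,1-c)=\sum_{A\subseteq E}(-1)^{|A|}a^{k(A)-k(E)}b^{|A|-|V|+\kb(A)}c^{\ku(A)}.
\end{equation}

\section{Flows}\label{sec:flows}

For $f\in G^E$, let $\partial f(v)=\sum\omega(v,e)f(e)$, the sum being over the half-edges at $v$. A \emph{$G$-flow} is an element of the kernel of $\partial:G^E\to G^V$. Let $q_\Sigma(G)$ be the number of nowhere-zero $G$-flows. Switching multiplies $\partial f(v)$ by $\eta(v)$, and reversing $e$ is compensated by negating $f(e)$. Neither operation changes the number of flows or of nowhere-zero flows.

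\begin{theorem}\label{thm:flows}
For every signed graph $\Sigma$,
\[
q_\Sigma(G)=(-1)^{|E|-r}\,T_\Sigma\Big(0,1-|G|,1-\frac{|G|}{|2G|}\Big).
\]
\end{theorem}

\begin{proof}
We first count all flows of a connected normalized signed graph. Sending values along paths of $S$ shows that the image of $\partial$ contains every element of $G^V$ whose coordinates sum to zero. Moreover,
\[
\sum_{v\in V}\partial f(v)=2\sum_{e\text{ negative}}f(e).
\]
So the image consists of all elements with sum $0$ in the balanced case, and of all elements with sum in $2G$ in the unbalanced case. The kernel accordingly has order $|G|^{|E|-|V|+1}$ or $|G|^{|E|-|V|}\cdot|G|/|2G|$.

Now let $\Sigma$ be arbitrary and apply this count to each component of $(V,A)$. The number of flows of $\Sigma$ that vanish outside $A$ is $|G|^{|A|-|V|+\kb(A)}(|G|/|2G|)^{\ku(A)}$. By inclusion-exclusion, $q_\Sigma(G)$ is the sum of these numbers with signs $(-1)^{|E|-|A|}$. The result is~\eqref{eq:Tsub} with $(a,b,c)=(1,|G|,|G|/|2G|)$.
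\end{proof}

\section{Colorings}\label{sec:colorings}

Let $K$ be a nonempty finite set with an involution $\iota$. Under a coloring $g:V\to K$, an edge $vw$ is \emph{improper} if it is positive and $g(w)=g(v)$, or if it is negative and $g(w)=\iota(g(v))$. Let $P_\Sigma(K,\iota)$ count the \emph{proper} colorings, those with no improper edge. A \emph{proper $G$-coloring} is the case $K=G$, $\iota(x)=-x$. Switching preserves the set of improper edges if we also apply $\iota$ to the colors of the vertices with $\eta(v)=-1$.

\begin{theorem}\label{thm:colorings}
If $\iota$ has $\tau$ fixed points, then
\[
P_\Sigma(K,\iota)=(-1)^r|K|^{k(E)}\,T_\Sigma\Big(1-|K|,0,1-\frac{\tau}{|K|}\Big).
\]
In particular, $\Sigma$ has $(-1)^r|G|^{k(E)}\,T_\Sigma\big(1-|G|,0,1-\frac1{|2G|}\big)$ proper $G$-colorings.
\end{theorem}

\begin{proof}
In a connected normalized signed graph, all edges are improper exactly when $g$ is constant and, if there is a negative edge, its value is fixed by $\iota$. Applying this to each component of $(V,A)$, we find $|K|^{\kb(A)}\tau^{\ku(A)}$ colorings under which every edge of $A$ is improper. By inclusion-exclusion,
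\[
P_\Sigma(K,\iota)=\sum_{A\subseteq E}(-1)^{|A|}|K|^{\kb(A)}\tau^{\ku(A)}.
\]
Now use~\eqref{eq:Tsub} with $(a,b,c)=(|K|,1,\tau/|K|)$. For negation on $G$ we have $\tau=|G|/|2G|$.
\end{proof}

\section{Tensions and potential differences}\label{sec:tensions}

For a walk $W=(v_1,e_1,v_2,\dots,e_\ell,v_{\ell+1})$ and $f\in G^E$, put
\begin{equation}\label{eq:height}
s_i=\prod_{j<i}\sigma(e_j),\qquad f(W)=-\sum_{i=1}^{\ell}s_i\,\omega(v_i,e_i)f(e_i),
\end{equation}
where $(v_i,e_i)$ is the half-edge by which the walk leaves $v_i$.

\begin{definition}[\cite{chen09,GLRV}]
A map $f\in G^E$ is a \emph{$G$-tension} if $f(W)=0$ for every circuit walk~$W$. We say that a tension has \emph{type} $u\in G$ if its values on each unbalanced cycle have sum in $u+2G$. A \emph{$G$-potential difference} is a tension of type $0$.
\end{definition}

Let $t_\Sigma(G)$ be the number of nowhere-zero tensions, and $p_\Sigma(G;u)$ the number of these that have type $u$. Both numbers are multiplicative over components, since circuits and cycles are connected. Both are also unchanged by normalization. Indeed, switching multiplies $s_i$ by $\eta(v_1)\eta(v_i)$ and $\omega(v_i,e_i)$ by $\eta(v_i)$, so it multiplies $f(W)$ by $\eta(v_1)$. Reversing $e$ is compensated by negating $f(e)$, which does not affect sums modulo $2G$.

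\subsection{Tensions and colorings}

In this subsection $\Sigma$ is connected and normalized, with spanning tree $S$. For $g\in G^V$ and $u\in G$, define $\delta_ug\in G^E$ by
\begin{equation}\label{eq:delta}
\delta_ug(e)=\begin{cases}
g(w)-g(v)&\text{if $e$ is positive and directed from $v$ to $w$,}\\
g(v)+g(w)-u&\text{if $e=vw$ is negative.}
\end{cases}
\end{equation}
Thus $\delta_0g(e)=\omega(v,e)g(v)+\omega(w,e)g(w)$ is the usual difference operator. We have $\delta_ug=\delta_0g-c_u$, where $c_u$ takes the value $u$ on negative edges and $0$ on positive edges.

\begin{lemma}\label{lem:main}
The $G$-tensions of $\Sigma$ are exactly the maps $\delta_ug$ with $g\in G^V$ and $u\in G$.
\end{lemma}

\begin{proof}
Since $\omega=+1$ on negative edges, and $s_i$ changes sign at each of them,
\begin{equation}\label{eq:alternate}
\text{the successive negative edges of $W$ have coefficients $-1,+1,-1,\dots$ in $f(W)$.}
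\end{equation}
Let $W$ be a positive closed walk. It traverses negative edges an even number of times, so $c_u(W)=0$ by~\eqref{eq:alternate}. By~\eqref{eq:orient}, the $i$th term of $(\delta_0g)(W)$ is $s_{i+1}g(v_{i+1})-s_ig(v_i)$, and these terms telescope to $0$. Hence $\delta_ug$ is a tension.

Conversely, let $f$ be a tension. Working outwards from a root of $S$, choose $g$ so that $\delta_0g=f$ on $S$. Then $h=\delta_0g-f$ is a tension that vanishes on $S$. We must show that $h=c_u$ for some $u$.

If $e\notin S$ is positive, its fundamental cycle is a circuit, and so $h(e)=0$.

Let $e$ and $e'$ be distinct negative edges, with fundamental cycles $C$ and $C'$. These cycles are unbalanced. Their intersection is that of two paths in a tree, so it is empty or a path. If it contains an edge, then the symmetric difference of $C$ and $C'$ is a cycle whose only negative edges are $e$ and $e'$, and which is therefore balanced. Otherwise $C$ and $C'$ form a handcuff, together with the shortest path of $S$ between them if they are disjoint. In either case, some circuit walk uses $e$ and $e'$ once each and otherwise stays in $S$. By~\eqref{eq:alternate}, its equation reads $h(e)=h(e')$.
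\end{proof}

Write $\iota_u$ for the reflection $x\mapsto u-x$ of $G$. By~\eqref{eq:delta}, the tension $\delta_ug$ is nowhere-zero if and only if $g$ is a proper coloring for $(G,\iota_u)$.

\begin{lemma}\label{lem:fibers}
For each $u\in G$, the image of $\delta_u$ is the set of tensions of type $u$. Each of these has $|G|/|2G|^{\ku(E)}$ preimages.
\end{lemma}

\begin{proof}
In the sum of $\delta_ug$ over an unbalanced cycle, each vertex of the cycle contributes $\pm g(v)\pm g(v)\in2G$, and $-u$ occurs an odd number of times. So $\delta_ug$ has type $u$.

Conversely, a tension $f$ of type $u$ equals $\delta_{u'}g$ for some $u'$ and $g$, by Lemma~\ref{lem:main}. If $\Sigma$ is balanced, there are no negative edges and $f=\delta_ug$. If not, then $f$ has both types $u$ and $u'$, so $u'=u+2x$ for some $x\in G$. Subtracting $x$ from every color gives $f=\delta_u(g-x)$.

Finally, $\delta_ug=\delta_ug'$ if and only if $\delta_0(g-g')=0$. This says that $g-g'$ is a constant $x$, with $2x=0$ if there is a negative edge. There are $|G|$ such constants if $\Sigma$ is balanced, and $|G|/|2G|$ otherwise.
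\end{proof}

\subsection{Enumeration of nowhere-zero tensions and potential differences}

\begin{theorem}\label{thm:tensions}
For every signed graph $\Sigma$ and every $u\in G$,
\begin{equation}\label{eq:p}
p_\Sigma(G;u)=(-1)^r|2G|^{\ku(E)}\cdot
\begin{cases}
T_\Sigma\big(1-|G|,0,1-\frac1{|2G|}\big)&\text{if }u\in2G,\\[2pt]
T_\Sigma(1-|G|,0,1)&\text{if }u\notin2G.
\end{cases}
\end{equation}
The first case is the number of nowhere-zero $G$-potential differences, and it equals $t_\Sigma(G)$ if $\Sigma$ is balanced. If $\Sigma$ is connected and unbalanced, then
\begin{equation}\label{eq:t}
t_\Sigma(G)=(-1)^r|2G|\left[T_\Sigma\Big(1-|G|,0,1-\frac1{|2G|}\Big)+\Big(\frac{|G|}{|2G|}-1\Big)T_\Sigma(1-|G|,0,1)\right].
\end{equation}
\end{theorem}

\begin{proof}
Both sides of~\eqref{eq:p} are multiplicative over components, so we may take $\Sigma$ connected and normalized. By Lemma~\ref{lem:fibers},
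\[
p_\Sigma(G;u)=\frac{|2G|^{\ku(E)}}{|G|}\,P_\Sigma(G,\iota_u).
\]
The fixed points of $\iota_u$ are the solutions of $2x=u$. There are $|G|/|2G|$ of them if $u\in2G$ and none otherwise, so Theorem~\ref{thm:colorings} gives~\eqref{eq:p}.

If $\Sigma$ is balanced, every tension has type $0$. If $\Sigma$ is connected and unbalanced, every tension has a type by Lemmas~\ref{lem:main} and~\ref{lem:fibers}, and this type is unique modulo $2G$. Summing~\eqref{eq:p} over the $|G|/|2G|$ cosets of $2G$ gives~\eqref{eq:t}.
\end{proof}

\begin{example}
Let $\Sigma$ be a positive edge with a negative loop at each end, and let $G=\Z_4$. With loop values $a,b$ and edge value $c$, the tension equation is $b-a=2c$, which has seven nowhere-zero solutions. For $\iota_0$, a proper coloring uses the colors $1$ and $3$ in either order. For $\iota_1$, it uses any two distinct colors. Each tension arises from two colorings, and indeed $2/2+12/2=7$.
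\end{example}

\begin{remark}
The structural results used in the original proof are consequences of Lemma~\ref{lem:main}. The first half of its proof applies to every positive closed walk $W$, so every tension satisfies $f(W)=0$ for all such walks (compare~\cite[Proposition~7.5]{GLRV}). The lemma also shows that a tension can be prescribed freely on $S$ and on one negative edge, if there is one, and is then determined~\cite[Lemma~7.8]{GLRV}.
\end{remark}

\end{document}
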